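\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\bangle}[1]{\langle #1 \rangle}

\title[Volume growth of stable anisotropic minimal hypersurfaces]{A short proof of Euclidean volume growth for stable anisotropic minimal hypersurfaces in $\bR^{5}$ and $\bR^{6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

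\begin{abstract}
In this paper, we give a short proof of the theorem of Li and Xia that complete, two-sided, stable anisotropic minimal hypersurfaces in $\bR^5$ and $\bR^6$ have Euclidean volume growth when the integrand is pinched. The pinching constants are the same as theirs. The proof uses a $\mu$-bubble in the induced metric, one variation formula applied three times, and two small quadratic forms that are checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Entire minimal graphs in $\bR^{n+1}$ are necessarily hyperplanes exactly when $n\le 7$; see Simons \cite{Sim} and Bombieri--De Giorgi--Giusti \cite{BDG}. The stable Bernstein problem is the same question for complete, two-sided, stable minimal immersions. Flatness is due to do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Pog} for $n=2$, to Chodosh--Li \cite{CL1} for $n=3$, to Chodosh--Li--Minter--Stryker \cite{CLMS} for $n=4$, and to Mazet \cite{Maz} for $n=5$. The case $n=6$ was recently settled by Hong--Li--Wang \cite{HLW}. The proofs in \cite{CLMS,Maz} establish Euclidean volume growth and then apply the estimates of Schoen--Simon--Yau \cite{SSY}.

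Let $F:\bR^{n+1}\setminus\{0\}\to(0,\infty)$ be a $1$-homogeneous function of class $C^3$. The anisotropic area of an immersion $M^n\to\bR^{n+1}$ with unit normal $\nu$ is
$$\cA_F(M)=\int_M F(\nu).$$
The immersion is called $F$-minimal if it is critical for $\cA_F$ under compactly supported variations, and stable if the second variation is also nonnegative. Throughout, immersions are smooth, $M$ is connected and has no boundary, and $B_R(p)$ is the intrinsic ball.

For $F$ close to the area integrand and $n\le5$, Winklmann \cite{Win} showed that stability and Euclidean volume growth imply flatness. In $\bR^4$, the growth assumption was verified by means of Gromov's $\mu$-bubbles \cite{Gro}.

\begin{theo}[Chodosh--Li \cite{CL2}]
Suppose that the eigenvalues of $D^2F(z)$ on $z^\perp$ lie in $[1,\sqrt2]$ for every $z\in\bS^3$. Then complete, simply connected, two-sided, stable $F$-minimal immersions $M^3\to\bR^4$ satisfy $\Vol(B_R(p))\le C(F)R^3$.
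\end{theo}

Li and Xia treated the next two dimensions. Our aim is a simpler proof of their theorem.

\begin{theo}[Li--Xia \cite{LX}]\label{main}
Let $n\in\{4,5\}$, $\epsilon_4=\frac3{20}$ and $\epsilon_5=\frac1{1000}$. Suppose that
\begin{equation}\label{pinch}
|v|^2\le D^2F(z)(v,v)\le(1+\epsilon_n)|v|^2\qquad\text{for all } z\in\bS^n,\ v\in z^\perp .
\end{equation}
Then every complete, two-sided, stable $F$-minimal immersion $M^n\to\bR^{n+1}$ satisfies
$$\Vol(B_R(p))\le C(F)R^n\qquad\text{for all }p\in M,\ R>0.$$
One can take $C(F)=C_n\max_{\bS^n}|DF|/\min_{\bS^n}F$, with $C_n$ depending only on $n$.
\end{theo}

As observed in \cite{LX}, this theorem and \cite{Win} give flatness when $F$ is sufficiently close to $1$ in $C^4(\bS^n)$. The recent proofs of isotropic Bernstein theorems without $\mu$-bubbles \cite{CCMMR,HW2,HLW} do not give Theorem \ref{main}. They use Simons' identity, whose anisotropic form involves derivatives of $F$ that \eqref{pinch} does not make small.

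We recall the proof in \cite{LX}, which follows \cite{CL2,CLMS,Maz}. The Michael--Simon inequality and harmonic functions show that $M$ has one end, as in Cao--Shen--Zhu \cite{CSZ}. Stability is then converted into a spectral lower bound for a weighted bi-Ricci curvature of the Gulliver--Lawson metric $|x|^{-2}g$. A computation of Mazet turns this into a spectral Ricci bound on a $\mu$-bubble, whose area is controlled by the comparison theorem of Antonelli--Xu \cite{AX}. The parameters are tuned separately in each dimension, and the positivity of an $n\times n$ matrix and of a $3\times3$ matrix is checked by computer.

We keep the plan of enclosing $B_R(p)$ by a connected $\mu$-bubble of bounded area. The main new point is that the conformal change of $M$ and the bi-Ricci estimate can be skipped. We construct the bubble in the induced metric with the weight
$$u\,(1+|x|^2)^{-3/4},$$
where $u$ is the positive function given by stability. The weight is the same in both dimensions, and only the bubble is rescaled conformally. The spectral Ricci bound then follows from a single pointwise inequality, Proposition \ref{key}, whose proof comes down to a sum of squares and a binary quadratic form. Moreover, the formula that expresses the stability of the bubble, Lemma \ref{evol}, becomes a Riccati inequality when applied to distance spheres. This gives both the one-end property and the area comparison in a few lines. No Sobolev inequality, harmonic function or isoperimetric profile is needed.

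Several ideas are borrowed. Weighted geodesics go back to Shen--Ye \cite{SY}. Our one-end argument is an easy strict case of the spectral splitting theorem \cite{APX,CMMR}, which Hong--Wang \cite{HW1} proved with such geodesics. The proof of Theorem \ref{bishop} is that of Hong--Wang \cite{HW2}. Giving the Ricci curvature of the bubble a coefficient $\alpha<1$ is Mazet's idea \cite{Maz}, and the bound of $H$ by a small multiple of $|A|$ comes from \cite{CL2,LX}. Apart from textbook geometry, we quote three results without proof: the variation formulas for $\cA_F$, the positive solution of \cite{FCS}, and the existence of $\mu$-bubbles.

\section{Preliminaries}

Let $x:M\to\bR^{n+1}$ be the immersion, $g$ the induced metric, $A=d\nu$ and $H=\tr A$. Let $\Psi$ be the restriction of $D^2F(\nu)$ to $TM$. By \cite[Appendix A]{CL2}, $M$ is $F$-minimal if and only if $\tr(\Psi A)=0$, and it is then stable if and only if
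\begin{equation}\label{stab}
\int_M\tr(\Psi A^2)\varphi^2\le\int_M\bangle{\Psi\nabla\varphi,\nabla\varphi}\qquad\text{for all }\varphi\in C_c^\infty(M).
\end{equation}

We begin with the isoperimetric inequality of \cite{CL2}.

\begin{prop}\label{iso}
If $\Omega$ is a compact smooth domain in an $F$-minimal hypersurface $M$, then
$$n\min_{\bS^n}F\cdot\Vol(\Omega)\le 2\max_{\bS^n}|DF|\cdot\max_{\partial\Omega}|x|\cdot\Vol(\partial\Omega).$$
In particular, $M$ is not compact.
\end{prop}

\begin{proof}
Since $\bangle{DF(\nu),\nu}=F(\nu)$, the field $V=F(\nu)x-\bangle{x,\nu}DF(\nu)$ is tangent to $M$, and $|V|\le2|DF(\nu)||x|$. Also
$$\Div V=nF(\nu)+\bangle{DF(\nu),Ax^\top}-\bangle{Ax^\top,DF(\nu)}-\bangle{x,\nu}\tr(\Psi A)=nF(\nu).$$
Now apply the divergence theorem.
\end{proof}

Put $\theta=\frac1{1+\epsilon_n}$ and $\delta=\frac{\sqrt n\,\epsilon_n}{2+\epsilon_n}$. Thus
$$(\theta,\delta)=\big(\tfrac{20}{23},\tfrac6{43}\big)\ \text{ if }n=4,\qquad(\theta,\delta)=\big(\tfrac{1000}{1001},\tfrac{\sqrt5}{2001}\big)\ \text{ if }n=5.$$

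\begin{lemm}\label{small}
If \eqref{pinch} holds and $M$ is $F$-minimal, then $|H|\le\delta|A|$ and $\Ric\ge-\beta|A|^2g$, where $\beta=\frac{n-1+(n-2)\delta}{n}$.
\end{lemm}

\begin{proof}
We have $H=\tr\big((I-\frac2{2+\epsilon_n}\Psi)A\big)$, and the eigenvalues of $I-\frac2{2+\epsilon_n}\Psi$ have modulus at most $\frac{\epsilon_n}{2+\epsilon_n}$. This gives the first bound. For a unit vector $e$, let $a=A(e,e)$. The Gauss equation gives
$$\Ric(e,e)+\tfrac{n-1}n|A|^2\ge a(H-a)+\tfrac{n-1}na^2+\tfrac1n(H-a)^2=\tfrac1nH\big(H+(n-2)a\big),$$
and the right side is at least $-\frac{n-2}n\delta|A|^2$.
\end{proof}

By \eqref{pinch} and \eqref{stab}, the operator $-\Delta-\theta|A|^2$ is nonnegative on a stable $M$. On a complete noncompact manifold, a nonnegative Schr\"odinger operator with smooth potential has a positive solution \cite[Theorem 1]{FCS}. Hence there is a smooth $u>0$ with
\begin{equation}\label{u}
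\Delta\log u=-\theta|A|^2-|\nabla\log u|^2 .
\end{equation}

\begin{rema}\label{standing}
From now on we assume only that $n\in\{4,5\}$, that \eqref{pinch} holds, and that $M$ is a complete $F$-minimal immersion carrying a solution of \eqref{u}. These assumptions are preserved by translations, dilations and passing to a cover.
\end{rema}

Fix $p\in M$, translate so that $x(p)=0$, and let $d$ be the intrinsic distance from $p$. Set
$$\rho=(1+|x|^2)^{1/2},\qquad\ell=\log\rho,\qquad\lambda=\rho^{-2}\bangle{x,\nu}.$$
Then $1\le\rho\le1+d$. Since $\nabla^2(|x|^2/2)=g-\bangle{x,\nu}A$, we have
\begin{equation}\label{ell}
\nabla^2\ell=\rho^{-2}g-2\,d\ell\otimes d\ell-\lambda A,\qquad\rho^{-2}=|\nabla\ell|^2+\lambda^2+\rho^{-4}.
\end{equation}

The next formula holds in any Riemannian manifold $(W,g)$.

\begin{lemm}\label{evol}
Let $f\in C^\infty(W)$. Let $\Sigma\subset W$ be a hypersurface with unit normal $N$, second fundamental form $B=\nabla N$ and mean curvature $H_\Sigma=\tr B$, and let $P\in C^\infty(\Sigma)$. If $\Sigma$ moves with velocity $e^{P-f}N$, then the derivative of $H_\Sigma+\partial_Nf$ is $e^{P-f}\cL_f(P)$, where
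$$\cL_f(P)=\Delta f-\Ric(N,N)-|B|^2-H_\Sigma\,\partial_Nf-\Delta_\Sigma P-|\nabla P|^2+\bangle{\nabla P,\nabla^\Sigma f}.$$
\end{lemm}

\begin{proof}
For velocity $\varphi N$, the derivative of $H_\Sigma$ is $-\Delta_\Sigma\varphi-(|B|^2+\Ric(N,N))\varphi$, and that of $\partial_Nf$ is $\varphi\nabla^2f(N,N)-\bangle{\nabla\varphi,\nabla^\Sigma f}$. Insert $\nabla^2f(N,N)=\Delta f-\Delta_\Sigma f-H_\Sigma\partial_Nf$ and $\varphi=e^{P-f}$.
\end{proof}

Let $\gamma:[0,L]\to W$ be a shortest path for the metric $e^{2f}g$, parametrized by $g$-arclength $s$. It has no conjugate points in $(0,L)$. So the geodesic spheres of $e^{2f}g$ about $\gamma(0)$ are smooth along $\gamma|_{(0,L)}$, and they move with $g$-speed $e^{-f}$. Let $H_\gamma(s)$ be their mean curvature with respect to $g$, and put $y=H_\gamma+f'$, where $'=d/ds$. Lemma \ref{evol} with $P=0$ gives the Riccati inequality
\begin{equation}\label{riccati}
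y'\le\Delta f-\Ric(\gamma',\gamma')-\frac{H_\gamma^2}{\dim W-1}-H_\gamma f'\qquad\text{on }(0,L).
\end{equation}

\section{The number of ends}

\begin{prop}\label{oneend}
For every compact $K\subset M$, the set $M\setminus K$ has exactly one unbounded component.
\end{prop}

\begin{proof}
Let $w=\log u$, $k=\frac{19}{20}$ and $f=kw-\omega\ell$, where $\omega>0$ is small. Note that $k\theta>\beta$: for $n=4$ we have $k\theta>0.826$ and $\beta<0.82$, and for $n=5$ we have $k\theta>0.94$ and $\beta<0.81$. By \eqref{ell}, $\Delta\ell\ge2\rho^{-2}-\rho^{-1}|A|$ and $|\nabla\ell|\le\rho^{-1}$. Hence \eqref{riccati}, \eqref{u} and Lemma \ref{small} give
$$y'\le-(k\theta-\beta)|A|^2-\big(\tfrac14H_\gamma^2+kH_\gamma w'+kw'^2\big)-2\omega\rho^{-2}+\omega\rho^{-1}(|A|+|H_\gamma|).$$
The quadratic form in $(H_\gamma,w')$ is positive definite because $0<k<1$. The last term is at most $\omega\rho^{-2}+\frac\omega2(|A|^2+H_\gamma^2)$. So we can fix $\omega$ and $c>0$ such that
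\begin{equation}\label{strict}
y'\le-c\,(y^2+\rho^{-2})
\end{equation}
along every shortest path $\gamma:[0,L]\to M$ of $e^{2f}g$. As $y$ is finite on $(0,L)$, this forces
\begin{equation}\label{twosided}
-\frac1{c(L-s)}\le y(s)\le\frac1{cs}.
\end{equation}

Since $M$ is complete and noncompact, $M\setminus K$ has an unbounded component $U$. Suppose that it has another one. Choose $r$ with $K\subset B_r(p)$, and let $T>r+2$. The sets $S_1=U\setminus B_T(p)$ and $S_2=M\setminus(U\cup B_T(p))$ are closed, disjoint and nonempty. Every path from $S_1$ to $S_2$ has a subpath that joins them inside the compact set $\overline{B_T(p)}$. Hence there is an $e^{2f}g$-shortest path $\gamma$ from $S_1$ to $S_2$.

This path meets $K$ at some time $s_0$, and $s_0$ and $L-s_0$ are both at least $T-r$. On $[s_0-1,s_0+1]$ we have $\rho\le r+2$. By \eqref{strict} and \eqref{twosided},
$$\frac{2c}{(r+2)^2}\le y(s_0-1)-y(s_0+1)\le\frac2{c\,(T-r-1)}.$$
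This is false for large $T$.
\end{proof}

\section{A pointwise inequality on hypersurfaces}

In the rest of the paper we use the weight and constants
$$f=\log u-\tfrac32\ell,\qquad\alpha=\frac{4(n-3)}{3(n-2)},\qquad\zeta=\frac3{2(n-3)}.$$
So $\alpha=\frac23$ for $n=4$ and $\alpha=\frac89$ for $n=5$. This section proves the following inequality.

\begin{prop}\label{key}
There is $c_n>0$, depending only on $n$, with the following property. Let $\Sigma\subset M$ be a hypersurface with unit normal $N$, and let $P\in C^\infty(\Sigma)$. Put
$$h=H_\Sigma+\partial_Nf,\qquad\bar g=\rho^{-2\zeta}g|_\Sigma,\qquad G=\frac{P+2\ell}\alpha .$$
Then for every $\bar g$-unit vector $\bar e$ tangent to $\Sigma$,
$$\cE:=\alpha\rho^{-2\zeta}\Big(\overline{\Ric}(\bar e,\bar e)-\bar\Delta G-\frac{n-3}{n-2}|\bar\nabla G|^2_{\bar g}\Big)\ge\cL_f(P)+h\,\partial_N\ell+c_n(\rho^{-2}+h^2).$$
\end{prop}

We work at one point. Let $e=\rho^{-\zeta}\bar e$, and let $E$ be the orthogonal complement of $e$ in $T\Sigma$, so that $\dim E=n-2$. Write $\nabla\ell=tN+\xi$ with $\xi\in T\Sigma$, and let $\xi_E$ be the component of $\xi$ in $E$. Put
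\begin{align*}
a_0&=A(N,N),& a_1&=A(e,e),& a_2&=\tr_EA,\\
b_0&=\partial_N\log u,& b_1&=B(e,e),& b_2&=\tr_EB.
\end{align*}
Then $H=a_0+a_1+a_2$, $H_\Sigma=b_1+b_2$ and $h=b_0+b_1+b_2-\frac32t$.

Let $\Gamma=6-\frac n2$. Let $\theta_0=\frac34$ if $n=4$ and $\theta_0=\frac{499}{500}$ if $n=5$. In both cases $\theta\ge\theta_0+\frac34\delta$. The two expressions that will appear are
\begin{align*}
Q_1&=\theta_0\Big(a_0^2+a_1^2+\frac{a_2^2}{n-2}\Big)+a_0(a_1+a_2)+\alpha a_1a_2+\tfrac32\lambda(\alpha a_2-H)+\tfrac34\delta|A|^2+\Gamma\lambda^2,\\
Q_2&=b_0^2+b_1^2+\frac{b_2^2}{n-2}+b_0(b_1+b_2)+\alpha b_1b_2+t\big(\tfrac32\alpha b_2-b_0-\tfrac52(b_1+b_2)\big)+\big(\Gamma-\tfrac32\big)t^2 .
\end{align*}

\begin{lemm}\label{forms}
We have $Q_1\ge\frac17\lambda^2$, and $Q_2$ is a positive definite form in $(b_0,b_1,b_2,t)$.
\end{lemm}

\begin{proof}
In $Q_1$, substitute $a_2=H-a_0-a_1$ and discard the term $\theta_0H^2/(n-2)$. This gives
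$$Q_1\ge q-\tfrac32\alpha\lambda(a_0+a_1)+HZ+\tfrac34\delta|A|^2+\Gamma\lambda^2,$$
where
\begin{align*}
q&=\theta_0\Big(a_0^2+a_1^2+\frac{(a_0+a_1)^2}{n-2}\Big)-a_0^2-\alpha a_1(a_0+a_1),\\
Z&=\Big(1-\frac{2\theta_0}{n-2}\Big)a_0+\Big(\alpha-\frac{2\theta_0}{n-2}\Big)a_1-\tfrac32(1-\alpha)\lambda .
\end{align*}
The coefficients of $Z$ are $(\frac14,-\frac1{12},-\frac12)$ for $n=4$ and $(0.334\ldots,0.223\ldots,-\frac16)$ for $n=5$. So $|Z|\le\frac12(|A|+|\lambda|)$, and Lemma \ref{small} gives $|HZ|\le\frac34\delta|A|^2+\frac14\delta\lambda^2$. Therefore
$$Q_1\ge q-\tfrac32\alpha\lambda(a_0+a_1)+\big(\Gamma-\tfrac\delta4\big)\lambda^2 .$$
Also let $S=b_0+\frac12(b_1+b_2-t)$.

\textbf{Case 1: $n=4$.} Here $\Gamma=4$ and
$$q=\tfrac19(a_0+a_1)^2+\tfrac1{72}(a_0-5a_1)^2 .$$
Hence $Q_1\ge(4-\frac94-\frac\delta4)\lambda^2\ge\frac17\lambda^2$. Moreover,
$$Q_2=S^2+\tfrac1{12}(b_1+b_2-4t)^2+\tfrac23(b_1-t)^2+\tfrac16(b_2-t)^2+\tfrac1{12}t^2 .$$

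\textbf{Case 2: $n=5$.} Here $\Gamma=\frac72$ and
$$q=\tfrac2{15}(a_0+a_1)^2+\tfrac1{2250}\big(444a_0^2-1103a_0a_1+694a_1^2\big).$$
The last form is nonnegative, since $1103^2=1216609<1232544=4\cdot444\cdot694$. Hence $Q_1\ge(\frac72-\frac{10}3-\frac\delta4)\lambda^2\ge\frac17\lambda^2$. Moreover,
$$Q_2=S^2+\tfrac1{36}(5b_1+b_2-6t)^2+\tfrac1{18}(b_1+b_2-3t)^2+\tfrac14t^2 .$$

In both cases $Q_2$ vanishes only at the origin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\cP=\Delta_\Sigma P+\frac34|\nabla P|^2+\frac32\bangle{\nabla P,\xi}$. Since $\dim\Sigma=n-1$ and $(n-3)\zeta=\frac32$, the standard conformal change formulas read
\begin{align*}
\rho^{-2\zeta}\,\overline{\Ric}(\bar e,\bar e)&=\Ric_\Sigma(e,e)+\tfrac32\nabla_\Sigma^2\ell(e,e)+\zeta\Delta_\Sigma\ell-\tfrac32\zeta|\xi_E|^2,\\
\alpha\rho^{-2\zeta}\Big(\bar\Delta G+\frac{n-3}{n-2}|\bar\nabla G|_{\bar g}^2\Big)&=\Delta_\Sigma(P+2\ell)-\tfrac32\bangle{\xi,\nabla P+2\xi}+\tfrac34|\nabla P+2\xi|^2\\
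&=\cP+2\Delta_\Sigma\ell .
\end{align*}
As $2-\alpha\zeta=\frac32\alpha$, it follows that
$$\cE=-\cP+\alpha\Ric_\Sigma(e,e)-\tfrac32\alpha\big(\tr_E\nabla_\Sigma^2\ell+\zeta|\xi_E|^2\big).$$
By \eqref{ell}, $\tr_E\nabla^2_\Sigma\ell=(n-2)\rho^{-2}-2|\xi_E|^2-\lambda a_2-tb_2$. Since $\zeta\le2$, we obtain
\begin{equation}\label{step1}
\cE\ge-\cP+\alpha\Ric_\Sigma(e,e)-2(n-3)\rho^{-2}+\tfrac32\alpha(\lambda a_2+tb_2).
\end{equation}

Next we expand $\cL_f(P)$. By \eqref{u} and \eqref{ell},
$$\Delta f=-\theta|A|^2-b_0^2-|\nabla^\Sigma\log u|^2-\tfrac32\big(n\rho^{-2}-2t^2-2|\xi|^2-\lambda H\big).$$
We use $\bangle{\nabla P,\nabla^\Sigma\log u}-|\nabla^\Sigma\log u|^2\le\frac14|\nabla P|^2$, together with $\partial_Nf=b_0-\frac32t$ and $h=H_\Sigma+b_0-\frac32t$. The result is
\begin{equation}\label{step2}
\begin{split}
-\cP-\cL_f(P)-ht\ge{}&\theta|A|^2+\Ric(N,N)-\tfrac32\lambda H+\tfrac{3n}2\rho^{-2}-3|\xi|^2\\
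&+b_0^2+|B|^2+H_\Sigma b_0-t\big(b_0+\tfrac52H_\Sigma\big)-\tfrac32t^2 .
\end{split}
\end{equation}

Take an orthonormal basis $e_1=e,e_2,\dots,e_{n-1}$ of $T\Sigma$. The Gauss equations for $M\subset\bR^{n+1}$ and $\Sigma\subset M$ give
\begin{align*}
\Ric(N,N)&=a_0(a_1+a_2)-\sum_{j\ge1}A(N,e_j)^2,\\
\Ric_\Sigma(e,e)&=a_1a_2+b_1b_2-\sum_{j\ge2}\big(A(e,e_j)^2+B(e,e_j)^2\big).
\end{align*}
Each off-diagonal entry occurs twice in $|A|^2$ or $|B|^2$. As $2\theta_0\ge1\ge\alpha$, these sums are absorbed by $\theta_0|A|^2+|B|^2$. The $E$-blocks of $A$ and $B$ have squared norms at least $a_2^2/(n-2)$ and $b_2^2/(n-2)$.

Now add \eqref{step1} and \eqref{step2}, and recall that $\theta\ge\theta_0+\frac34\delta$. The total coefficient of $\rho^{-2}$ is $\frac{3n}2-2(n-3)=\Gamma$. Writing $\rho^{-2}=\lambda^2+t^2+|\xi|^2+\rho^{-4}$, we get
$$\cE-\cL_f(P)-ht\ge Q_1+Q_2+(\Gamma-3)|\xi|^2+\Gamma\rho^{-4}.$$
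Here $\Gamma>3$, and $h$ is linear in $(b_0,b_1,b_2,t)$. By Lemma \ref{forms}, the right side is at least
$$c_n(\lambda^2+t^2+h^2+|\xi|^2+\rho^{-4})=c_n(\rho^{-2}+h^2)$$
for some $c_n>0$.
\end{proof}

\section{\texorpdfstring{$\mu$}{mu}-bubbles and the proof of Theorem \ref{main}}

\subsection{Weighted \texorpdfstring{$\mu$}{mu}-bubbles}

We use the following standard existence and regularity result; see \cite{Gro}, \cite[Proposition 2.1]{Zhu} and \cite[Proposition 12]{CL3}.

\begin{prop}\label{exist}
Let $W$ be a compact oriented Riemannian manifold of dimension at most $7$, and let $\partial W=\partial_+W\sqcup\partial_-W$, where both parts are nonempty unions of components. Let $f\in C^\infty(W)$, and let $h$ be smooth in the interior of $W$ with $h\to\pm\infty$ at $\partial_\pm W$. Fix a smooth region $\Omega_0$ that contains a neighborhood of $\partial_+W$ and avoids a neighborhood of $\partial_-W$. Among sets of finite perimeter that agree with $\Omega_0$ near $\partial W$, the functional
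$$\int_{\partial^*\Omega\setminus\partial W}e^f-\int_W(\chi_\Omega-\chi_{\Omega_0})\,h\,e^f$$
has a minimizer $\Omega$, and $\partial\Omega\setminus\partial W$ is a smooth closed hypersurface.
\end{prop}

Let $\Sigma$ be a component of this hypersurface, with outward normal $N$. The first variation for velocity $\varphi N$ is $\int_\Sigma(H_\Sigma+\partial_Nf-h)\varphi e^f$, so it vanishes only if $H_\Sigma+\partial_Nf=h$. The second variation is then $\int_\Sigma\varphi\,(J\varphi)\,e^f\ge0$, where $J\varphi$ is the derivative of $H_\Sigma+\partial_Nf-h$. The operator $J$ equals $-\Delta_\Sigma-\bangle{\nabla^\Sigma f,\nabla\,\cdot\,}$ plus a smooth potential, and it is self-adjoint for the weight $e^f$. Its first eigenfunction $\varphi>0$ therefore satisfies $J\varphi\ge0$. Writing $\varphi=e^{P-f}$ and using Lemma \ref{evol}, we find $P\in C^\infty(\Sigma)$ with
\begin{equation}\label{bubble}
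H_\Sigma+\partial_Nf=h,\qquad\cL_f(P)\ge\partial_Nh\qquad\text{on }\Sigma.
\end{equation}

\subsection{The area of a \texorpdfstring{$\mu$}{mu}-bubble}

The next statement is the endpoint case of the volume bound of Antonelli--Xu. We include the short proof found by Hong--Wang.

\begin{theo}[\cite{AX,HW2}]\label{bishop}
Let $(\Sigma^m,\bar g)$ be closed and connected, with $m\ge3$. Suppose that $G\in C^\infty(\Sigma)$ and a constant $K>0$ satisfy
$$\overline{\Ric}\ge\Big(\bar\Delta G+\frac{m-2}{m-1}|\bar\nabla G|_{\bar g}^2+(m-1)K\Big)\bar g .$$
Then $\Vol_{\bar g}(\Sigma)\le K^{-m/2}\Vol(\bS^m)$.
\end{theo}

\begin{proof}
Add a constant to $G$ so that $\min G=G(o)=0$ for some $o\in\Sigma$. Up to a null set, $\Sigma$ is swept out once by the $e^{2G}\bar g$-shortest paths from $o$. Parametrize them by their initial direction $\vartheta\in\bS^{m-1}$ and by $\bar g$-arclength $s$. The volume element of $\bar g$ is then $\Theta\,ds\,d\vartheta$, where $(\log\Theta)'=H_\gamma$ and $\Theta\sim s^{m-1}$ as $s\to0$.

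Let $\kappa=\frac{m-3}{m-1}\in[0,1)$ and $y=H_\gamma+G'$. By \eqref{riccati} and the hypothesis,
$$y'+(m-1)K\le-\frac{H_\gamma^2}{m-1}-H_\gamma G'-\frac{m-2}{m-1}G'^2=-\frac{y^2}{m-1}-\kappa G'y .$$
So $j=(\Theta e^G)^{1/(m-1)}$ satisfies $j''+\kappa G'j'\le-Kj$. Define $\tau$ by $d\tau=e^{-\kappa G}ds$ and $\tau(0)=0$. Since $G\ge0$,
$$j_{\tau\tau}\le-Ke^{2\kappa G}j\le-Kj,\qquad j(0)=0,\qquad j_\tau(0)=1 .$$
By Sturm comparison, $\tau\le\pi/\sqrt K$ and $j\le\sin(\sqrt K\tau)/\sqrt K$ up to the cut point. Finally, $\Theta\,ds=j^{m-1}e^{(\kappa-1)G}d\tau\le j^{m-1}d\tau$. Integrating in $\tau$ and $\vartheta$ gives the bound.
\end{proof}

\begin{prop}\label{area}
There are a constant $\Lambda$, depending only on $n$, and a compact smooth region $\Omega$ with $B_1(p)\subset\Omega\subset B_\Lambda(p)$, such that every component of $\partial\Omega$ has area at most $\Lambda$.
\end{prop}

\begin{proof}
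Let $\eta=c_n/4$. Smoothing $\log(1+d)-1$, we obtain $D\in C^\infty(M)$ with
$$|D-\log(1+d)+1|\le\tfrac14,\qquad|\nabla D|\le\frac2{1+d}\le\frac2\rho .$$
By Sard's theorem we may arrange, by adding a small constant, that $0$ and $\pi/\eta$ are regular values. The function $D$ is proper, and it is negative on $B_1(p)$. On $\{0<D<\pi/\eta\}$ define $h=\rho^{-1}\cot(\eta D)$. Then
\begin{equation}\label{h}
|\nabla h+h\nabla\ell|=\rho^{-1}\eta\big(1+\cot^2(\eta D)\big)|\nabla D|\le2\eta(\rho^{-2}+h^2).
\end{equation}

Apply Proposition \ref{exist}, with $f=\log u-\frac32\ell$, to each component of $\{0\le D\le\pi/\eta\}$ that meets both boundary levels. Let $\Omega$ be the closure of the union of these minimizers, the set $\{D\le0\}$, and the components that meet only the level $D=0$. Then $B_1(p)\subset\Omega\subset B_{r_n}(p)$ with $r_n=e^{\pi/\eta+2}$, and \eqref{bubble} holds on each component $\Sigma$ of $\partial\Omega$.

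By \eqref{bubble} and \eqref{h}, $\cL_f(P)+h\,\partial_N\ell\ge-\frac{c_n}2(\rho^{-2}+h^2)$ on $\Sigma$. Proposition \ref{key} now gives $\cE\ge\frac{c_n}2\rho^{-2}$. Since $1\le\rho\le1+r_n$ on $\Sigma$, the hypothesis of Theorem \ref{bishop} holds for $(\Sigma,\bar g)$, with $m=n-1$ and with $K>0$ depending only on $n$. Therefore
$$\Vol_g(\Sigma)\le(1+r_n)^{\zeta m}\Vol_{\bar g}(\Sigma)\le(1+r_n)^{\zeta m}K^{-m/2}\Vol(\bS^m).\qedhere$$
\end{proof}

\subsection{The volume of geodesic balls}

\begin{proof}[Proof of Theorem \ref{main}]
Stability provides a solution $u$ of \eqref{u}. A ball in the universal cover maps onto the ball of the same radius in $M$, so its volume is at least as large. By Remark \ref{standing}, we may therefore assume that $M$ is simply connected, $x(p)=0$ and $R=1$.

Take $\Omega$ from Proposition \ref{area}, and let $\Omega_1$ be its component containing $B_1(p)$. Since $M$ is simply connected, each component of $\partial\Omega_1$ separates $M$. Hence each of the finitely many components of $M\setminus\Omega_1$ has connected boundary. By Proposition \ref{oneend}, exactly one of them is unbounded. Adding the others to $\Omega_1$ gives a compact domain $\Omega_2\supset B_1(p)$ whose boundary is a single component $\Sigma$ of $\partial\Omega$.

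We have $\Vol(\Sigma)\le\Lambda$, and $|x|\le d\le\Lambda$ on $\Sigma$. Proposition \ref{iso} yields
$$\Vol(B_1(p))\le\Vol(\Omega_2)\le\frac{2\Lambda^2}n\cdot\frac{\max_{\bS^n}|DF|}{\min_{\bS^n}F}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{APX} G. Antonelli, M. Pozzetta and K. Xu, \emph{A sharp spectral splitting theorem}, arXiv:2412.12707.

\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{CCMMR} X. Cabr\'e, G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Gradient estimates for the Green kernel under spectral Ricci bounds, and the stable Bernstein theorem in $\bR^4$}, arXiv:2604.14393.

\bibitem{CSZ} H.-D. Cao, Y. Shen and S. Zhu, \emph{The structure of stable minimal hypersurfaces in $\bR^{n+1}$}, Math. Res. Lett. 4 (1997), 637--644.

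\bibitem{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.

\bibitem{CL1} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\bR^4$}, Acta Math. 233 (2024), 1--31.

\bibitem{CL2} O. Chodosh and C. Li, \emph{Stable anisotropic minimal hypersurfaces in $\bR^4$}, Forum Math. Pi 11 (2023), e3.

\bibitem{CL3} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024), 707--740.

\bibitem{CLMS} O. Chodosh, C. Li, P. Minter and D. Stryker, \emph{Stable minimal hypersurfaces in $\bR^5$}, arXiv:2401.01492.

\bibitem{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal surfaces in $\bR^3$ are planes}, Bull. Amer. Math. Soc. 1 (1979), 903--906.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

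\bibitem{Gro} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HLW} H. Hong, H. Li and G. Wang, \emph{The stable Bernstein theorem in $\bR^7$}, arXiv:2609.15720.

\bibitem{HW1} H. Hong and G. Wang, \emph{Spectral splitting theorem and ends of minimal hypersurfaces}, arXiv:2605.14931.

\bibitem{HW2} H. Hong and G. Wang, \emph{Mixed radial volume comparison under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem{LX} J. Li and C. Xia, \emph{Stable anisotropic minimal hypersurfaces in $\bR^5$ and $\bR^6$}, arXiv:2505.16595.

\bibitem{Maz} L. Mazet, \emph{Stable minimal hypersurfaces in $\bR^6$}, arXiv:2405.14676.

\bibitem{Pog} A. V. Pogorelov, \emph{On the stability of minimal surfaces}, Dokl. Akad. Nauk SSSR 260 (1981), 293--295.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975), 275--288.

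\bibitem{SY} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. 85 (1996), 109--116.

\bibitem{Sim} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem{Win} S. Winklmann, \emph{Pointwise curvature estimates for $F$-stable hypersurfaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 543--555.

\bibitem{Zhu} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021), 1497--1511.

\end{thebibliography}

\end{document}
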